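\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\newcommand{\QE}{Q_E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\title{A Short Proof of the Composition Bound\\ for Exact Quantum Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a total Boolean function of degree $D$, and let $g$ be a total
Boolean function on $m$ bits. Chiruvella, Kayal, Mittal, Paraashar, and
Saurabh recently proved
\[
 \QE(f\circ g)=O\!\left(mD+\QE(f)\,Q_{1/(4D)}(g)\right).
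\]
Their proof deforms each approximate inner query through a family of unitary
reflections and controls the resulting operator power series. We give a
shorter proof in which a single rank-one operator replaces that series. The
deformed query is not unitary, but it still squares to the identity, and
this is all that the outer algorithm needs. The argument is finite linear
algebra and improves the explicit constants. We also give a short proof of
the version whose error threshold depends on the arity of $f$.
\end{abstract}

\paragraph{AI statement.} The proofs and text of this paper were produced by
an AI system.

\section{Introduction}
\label{sec:introduction}

The block composition of $f:\{0,1\}^n\to\{0,1\}$ and
$g:\{0,1\}^m\to\{0,1\}$ is the function
\[
 (f\circ g)(x^{(1)},\ldots,x^{(n)})=f\bigl(g(x^{(1)}),\ldots,g(x^{(n)})\bigr).
\]
Nesting two exact quantum algorithms shows that
$\QE(f\circ g)\le2\QE(f)\QE(g)$. Pednekar and Podder~\cite{PP} discovered
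that this product can be far from optimal: when $g$ is OR, the inner
functions can be evaluated with error and the error removed afterwards.
Chiruvella, Kayal, Mittal, Paraashar, and Saurabh~\cite{CKMPS} then proved,
for arbitrary $g$,
\begin{equation}\label{eq:target}
 \QE(f\circ g)=O\!\left(m\deg(f)+\QE(f)\,Q_{1/(4\deg(f))}(g)\right),
\end{equation}
where $Q_\eps$ denotes quantum query complexity with error at most $\eps$.
They used this bound to determine the growth rate of $\QE$ under recursive
composition and to obtain several new separations.

The proof of~\eqref{eq:target} in~\cite{CKMPS} corrects an inner query by an
infinite series of operators, all of which must be bounded uniformly in the
input. We show that one operator is enough, and that it can be written down
in one line.

\subsection{Our results}

Throughout, $f$ and $g$ are nonconstant total Boolean functions on $n$ and
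$m$ bits, $D=\deg(f)$, and $E_f=\QE(f)$.

\begin{theorem}[Degree-dependent threshold, Theorem~\ref{thm:degree}]
\label{thm:intro-degree}
We have
\[
 \QE(f\circ g)\le6mD+12E_fQ_{1/(37E_f^2)}(g)
 \quad\text{and}\quad
 \QE(f\circ g)\le6mD+276E_fQ_{1/(4D)}(g).
\]
\end{theorem}

The second inequality gives~\eqref{eq:target}. The same two inequalities
appear in~\cite[Theorem~4.1]{CKMPS} with $1024$ in place of $37$ and $804$
in place of $276$.

\begin{theorem}[Arity-dependent threshold, Theorem~\ref{thm:arity}]
\label{thm:intro-arity}
We have
\[
 \QE(f\circ g)\le6mD+12E_fQ_{1/(2n)}(g).
\]
\end{theorem}

This recovers~\cite[Theorem~3.1]{CKMPS}, where the threshold is $1/(4n)$.
It is not used in the proof of Theorem~\ref{thm:intro-degree}.

\subsection{Proof strategy}

An approximate algorithm for $g$ gives a reflection $V$ that nearly maps
$\ket0$ to $z\ket0$, where $z=\pm1$ is the correct answer. We find a small
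rank-one operator $N$ such that
\[
 (V+N)\ket0=z\ket0
 \qquad\text{and}\qquad
 (V+\lambda N)^2=I\quad\text{for every }\lambda.
\]
Now answer the queries of an exact algorithm for $f$ with the operators
$V+\lambda N$, one for each block. They are commuting involutions, so the
algorithm treats them like signs and evaluates the polynomial of $f$ on
them. Its amplitude therefore has degree at most $D$ in $\lambda$, and is
correct at $\lambda=1$. When we multiply out the circuit, all the terms
with more than $D$ factors $N$ must cancel. In each remaining term we
implement $V$ by the approximate algorithm and $N$ by reading a whole block.
Since $N$ is small, these terms can be added coherently with total weight
less than two. One round of amplitude amplification finishes the algorithm.

\subsection{Relation to previous work}

The overall plan belongs to~\cite[Section~4]{CKMPS}: deform the inner
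queries, truncate at order $D$, add the surviving terms, amplify, and
convert the error threshold using a bound of Midrijanis~\cite{Midrijanis}.
That work in turn develops the correction idea of~\cite{PP}. Our
contribution is the deformation in Lemma~\ref{lem:correction}, together
with the observation in Lemma~\ref{lem:outer} that unitarity is unnecessary.

The deformation in~\cite{CKMPS} stays among Hermitian reflections. A
nonconstant family of these cannot be affine in $\lambda$, since its linear
coefficient would be a nonzero Hermitian matrix with square zero. The family
used there has entries containing $\sqrt{(1-\lambda)(1-p+p\lambda)}$, where
$p$ is the inner error. It requires a convergence proof, a common majorant
for all Taylor coefficients, an analytic continuation from real $\lambda$,
and a sum over multi-indices. Here a single norm computation and a sum over
subsets replace these four steps. Our proof of
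Theorem~\ref{thm:intro-arity} likewise avoids the derivative circuits and
residual circuits of~\cite[Section~3]{CKMPS}.

The remaining tools are standard: block encodings and linear combinations
of unitaries~\cite{CW,GSLW}, and exact amplitude amplification~\cite{BHMT}.
Retaining only the terms with few expensive queries is familiar from the
simulation of fractional queries~\cite{CGMSY,BCCKS}, where the truncation
is approximate. The counting of nonzero registers in
Section~\ref{sec:arity} resembles Zhandry's compressed
oracles~\cite{Zhandry}. Ye~\cite{Ye} has obtained one consequence
of~\eqref{eq:target}, a nearly quadratic gap between randomized and exact
quantum queries, by a different construction based on pointer functions.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and describes the outer and inner
circuits. Section~\ref{sec:degree} proves the main theorem, and
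Section~\ref{sec:arity} proves the arity-dependent version.
Section~\ref{sec:conclusion} records what remains open.

\section{Preliminaries}
\label{sec:prelim}

We work in the same model as~\cite{CKMPS}. A query acts on an index register
by $O_x\ket j=(-1)^{x_j}\ket j$ for $j\ge1$ and fixes the dummy index
$\ket0$. A $q$-query circuit alternates $q$ queries with arbitrary
input-independent unitaries. Registers are finite-dimensional, and $\ket0$
denotes the initial state of whichever registers are under discussion.
A circuit $U_x$ is a \emph{clean phase algorithm} for $F$ if
$U_x\ket0=(-1)^{F(x)}\ket0$. Controlling it on a qubit in state $\ket+$ and
measuring that qubit in the Hadamard basis computes $F$ exactly, with no
extra queries.

The only external result we use is the theorem of
Midrijanis~\cite{Midrijanis} that a total Boolean function of degree $D$ has
a decision tree of depth at most $2D^3$. In particular,
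\begin{equation}\label{eq:midrijanis}
 E_f\le2D^3.
\end{equation}

\subsection{Operators as blocks of query circuits}

An input-dependent operator $X$ has \emph{cost} at most $q$ if some
$q$-query circuit $U_x$, acting on the register of $X$ and an ancilla,
satisfies $X=(I\otimes\bra0)U_x(I\otimes\ket0)$ for every $x$. A scalar
counts as an operator on a one-dimensional register. Tensoring with the
identity does not increase cost, and neither does taking the
$\bra0\cdot\ket0$ block on a subregister. The following rules are
standard~\cite{BHMT,CW,GSLW}; we include their proofs for completeness.

\begin{lemma}[Cost rules]\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] The cost of a product is at most the sum of the costs of its
factors.
\item[(b)] If every $X_j$ has cost at most $q$, then so do
$\sum_j\ket j\bra j\otimes X_j$ and $\sum_jc_jX_j$, for any
input-independent $c_j\ge0$ with $\sum_jc_j\le1$.
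\item[(c)] If $X$ is determined by a fixed set of $k$ input bits and always
has norm at most one, then its cost is at most $2k$.
\item[(d)] If the scalar $\frac12(-1)^{F(x)}$ has cost at most $q$, then $F$
has a clean phase algorithm with at most $3q$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), give each factor its own ancilla. For (b), pad all the circuits to
$q$ queries with the dummy index. Control their input-independent gates on
$j$, and let them share the $q$ oracle calls. This gives the first operator.
For the second, assign any missing weight to the zero operator, prepare
$\sum_j\sqrt{c_j}\ket j$ beforehand, and undo the preparation afterwards.

For (c), copy the $k$ bits into an ancilla with $k$ queries. Controlled on
the copy, apply the unitary
\[
 \begin{pmatrix}X&\sqrt{I-XX^\dagger}\\ \sqrt{I-X^\dagger X}&-X^\dagger\end{pmatrix},
\]
and then erase the copy with $k$ more queries. The controlled gate is a fixed
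table of unitaries, so it is input-independent.

For (d), let $\alpha=\bra0U_x\ket0=\pm\frac12$ and $R=2\ket0\bra0-I$.
Multiplying out gives
$\bra0(-U_xRU_x^\dagger RU_x)\ket0=3\alpha-4\alpha^3=2\alpha$.
This amplitude has modulus one, so the circuit maps $\ket0$ to
$2\alpha\ket0$.
\end{proof}

\subsection{The outer circuit on commuting involutions}

Let $H$ be the multilinear polynomial with
$H((-1)^{u_1},\ldots,(-1)^{u_n})=(-1)^{f(u)}$ for $u\in\{0,1\}^n$. It has
degree $D$. Run an optimal exact algorithm for $f$, apply a Pauli $Z$ to its
output qubit, and run it backwards. The result is a clean phase algorithm
with $T=2E_f$ queries. Thus there are fixed unitaries $G_0,\ldots,G_T$ such
that, for all $y\in\{-1,1\}^n$,
\begin{equation}\label{eq:outer}
 \bra0G_TO(y)G_{T-1}\cdots G_1O(y)G_0\ket0=H(y),
 \qquad O(y)=\ket0\bra0+\sum_{i=1}^ny_i\ket i\bra i.
\end{equation}
For operators $W=(W_1,\ldots,W_n)$ on an additional register, put
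$O(W)=\ket0\bra0\otimes I+\sum_{i=1}^n\ket i\bra i\otimes W_i$.
The gates $G_j$ act trivially on that register.

\begin{lemma}\label{lem:outer}
If $W_1,\ldots,W_n$ commute and $W_i^2=I$ for every $i$, then
\[
 (\bra0\otimes I)\,G_TO(W)G_{T-1}\cdots G_1O(W)G_0\,(\ket0\otimes I)
 =H(W_1,\ldots,W_n).
\]
The $W_i$ need not be unitary or Hermitian.
\end{lemma}

\begin{proof}
Commuting involutions have a common eigenbasis, which need not be orthogonal.
Let $\ket\xi$ belong to this basis, with eigenvalues $y\in\{-1,1\}^n$. Then
$O(W)(\ket\psi\otimes\ket\xi)=(O(y)\ket\psi)\otimes\ket\xi$ for every
$\ket\psi$. By~\eqref{eq:outer}, both sides send $\ket\xi$ to $H(y)\ket\xi$.
\end{proof}

\subsection{The inner reflections}
\label{subsec:inner}

Fix $0<\eps\le1/2$ and a unitary algorithm for $g$ with error at most $\eps$
and $t=Q_\eps(g)$ queries. Give each block $x^{(i)}$ its own workspace, and
let $A_i$ be the algorithm run on that block in that workspace. With $Z$
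acting on its output qubit, define
\[
 V_i=A_i^\dagger ZA_i,\qquad z_i=(-1)^{g(x^{(i)})}.
\]
Each $V_i$ is a Hermitian involution of cost at most $2t$. By
Lemma~\ref{lem:rules}(b), $O(V)$ also has cost at most $2t$. Our goal is to
compute $H(z)=(-1)^{(f\circ g)(x)}$.

Split the initial state of workspace $i$ along the two eigenspaces of $V_i$,
which correspond to the right and the wrong answer:
\begin{equation}\label{eq:split}
 \ket0=\ket{r_i}+\ket{w_i},\qquad
 V_i\ket{r_i}=z_i\ket{r_i},\qquad V_i\ket{w_i}=-z_i\ket{w_i}.
\end{equation}
These two vectors are orthogonal and are determined by $x^{(i)}$. If
$p_i\le\eps$ is the error probability on $x^{(i)}$, then
$\|w_i\|^2=p_i$ and $\langle r_i|0\rangle=\|r_i\|^2=1-p_i$.

\section{An exact algorithm from a rank-one correction}
\label{sec:degree}

In this section we set $\eps=1/(37E_f^2)$ and $\eta=1/(3E_f)$.

\begin{theorem}[Composition with a degree-dependent threshold]
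\label{thm:degree}
For all nonconstant total $f$ and $g$,
\begin{align}
 \QE(f\circ g)&\le6mD+12E_fQ_{1/(37E_f^2)}(g),\label{eq:first}\\
 \QE(f\circ g)&\le6mD+276E_fQ_{1/(4D)}(g).\label{eq:second}
\end{align}
Both bounds are achieved by clean phase algorithms.
\end{theorem}

\subsection{Correcting one inner reflection}

On workspace $i$, define
\[
 N_i=\frac{2z_i}{1-p_i}\,\ket{w_i}\bra{r_i}.
\]
Adding $N_i$ to $V_i$ tilts the eigenvector $\ket{r_i}$ onto $\ket0$ and
leaves the eigenvector $\ket{w_i}$ in place.

\begin{lemma}\label{lem:correction}
We have $(V_i+\lambda N_i)^2=I$ for every real $\lambda$. Moreover,
$(V_i+N_i)\ket0=z_i\ket0$ and $\|N_i\|\le\eta$.
\end{lemma}

\begin{proof}
Drop the index $i$. By~\eqref{eq:split}, $VN=-zN$ and $NV=zN$. Also $N^2=0$,
because $\ket r$ and $\ket w$ are orthogonal. Hence
$(V+\lambda N)^2=V^2=I$. Next,
\[
 (V+N)\ket0=z\ket r-z\ket w+2z\ket w=z\ket0.
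\]
Finally, $\|N\|=2\sqrt{p/(1-p)}\le2/\sqrt{37E_f^2-1}\le\eta$.
\end{proof}

\subsection{The expansion ends at order $D$}

Put $\mathcal N=\sum_{i=1}^n\ket i\bra i\otimes N_i$, so that
$O(V+\lambda N)=O(V)+\lambda\mathcal N$. For a set
$S\subseteq\{1,\ldots,T\}$ of query positions, define the scalar
\[
 a_S=\bra0G_TX_TG_{T-1}\cdots G_1X_1G_0\ket0,
 \qquad
 X_j=\begin{cases}\mathcal N&\text{if }j\in S,\\ O(V)&\text{if }j\notin S.\end{cases}
\]
Here $\ket0$ includes all $n$ workspaces.

\begin{lemma}\label{lem:expansion}
We have $H(z)=\sum_{|S|\le D}a_S$.
\end{lemma}

\begin{proof}
The operators $V_i+\lambda N_i$ are involutions by
Lemma~\ref{lem:correction}, and they commute because they act on different
workspaces. Apply Lemma~\ref{lem:outer} and multiply out its left side. For
every real $\lambda$, this gives
\[
 \sum_{S}\lambda^{|S|}a_S
 =\bra0H(V_1+\lambda N_1,\ldots,V_n+\lambda N_n)\ket0.
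\]
The right side is a polynomial in $\lambda$ of degree at most $D$, so
$\sum_{|S|=k}a_S=0$ for every $k>D$. At $\lambda=1$ the right side equals
$H(z)$, since $(V_i+N_i)\ket0=z_i\ket0$ for every $i$.
\end{proof}

\subsection{Adding the terms and amplifying}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
\proofstep{The algorithm.}
The operator $N_i/\eta$ has norm at most one and is determined by the $m$
bits of $x^{(i)}$. By Lemma~\ref{lem:rules}(c) and (b), $\mathcal N/\eta$
has cost at most $2m$. By (a), the scalar $a_S/\eta^{|S|}$ therefore has
cost at most $2mD+2tT$ whenever $|S|\le D$. Lemma~\ref{lem:expansion} gives
\[
 \frac{H(z)}2=\sum_{|S|\le D}\frac{\eta^{|S|}}2\cdot\frac{a_S}{\eta^{|S|}},
 \qquad\text{where}\qquad
 \sum_{|S|\le D}\frac{\eta^{|S|}}2\le\frac{(1+\eta)^T}2\le\frac{e^{2/3}}2<1.
\]
By (b), $H(z)/2$ has cost at most $2mD+2tT$. By (d), $f\circ g$ has a clean
phase algorithm with at most $6mD+12E_ft$ queries. This
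proves~\eqref{eq:first}.

\proofstep{The error threshold.}
If $D=1$, then $f$ depends on a single variable. In that case $f\circ g$
depends on $m$ bits, and~\eqref{eq:second} follows from (c) and (d).
If $D\ge2$, take the majority of $23$ independent runs of an algorithm for
$g$ with error at most $1/(4D)$. The majority is wrong only if some $12$
runs are all wrong. By~\eqref{eq:midrijanis}, this has probability at most
\[
 \binom{23}{12}(4D)^{-12}\le\frac{2^{22}}{2^{24}D^{12}}
 \le\frac1{256D^6}\le\frac1{64E_f^2}<\eps.
\]
Hence $t\le23\,Q_{1/(4D)}(g)$, and~\eqref{eq:second} follows
from~\eqref{eq:first}.
\end{proof}

\section{An error threshold controlled by the outer arity}
\label{sec:arity}

When the inner error is of order $1/n$, the queries need no correction at
all. It suffices to change the initial state of at most $D$ workspaces at a
time. In this section we set $\eps=1/(2n)$ and
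$\kappa=\sqrt{\eps/(1-\eps)}$, and $S$ denotes a set of blocks.

\begin{theorem}[Composition with an arity-dependent threshold]
\label{thm:arity}
For all nonconstant total $f$ and $g$, there is a clean phase algorithm for
$f\circ g$ with at most $6mD+12E_fQ_{1/(2n)}(g)$ queries.
\end{theorem}

\begin{proof}
\proofstep{Truncating an eigenvector.}
Write $\ket{r_i}/(1-p_i)=\ket0+\ket{v_i}$. Then $\ket{v_i}$ is orthogonal to
$\ket0$, and $\|v_i\|^2=p_i/(1-p_i)\le\kappa^2$. Let $\ket{v_S}$ be the
product vector with $\ket{v_i}$ in the workspaces $i\in S$ and $\ket0$ in
the others. By~\eqref{eq:split}, the vector
$\sum_S\ket{v_S}=\bigotimes_i(\ket0+\ket{v_i})$ is an eigenvector of $H(V)$
with eigenvalue $H(z)$, and its inner product with $\ket0$ is one. A monomial
of $H(V)$ touches at most $D$ workspaces, so $\bra0H(V)\ket{v_S}=0$ when
$|S|>D$. Therefore
\begin{equation}\label{eq:arity}
 H(z)=\sum_{|S|\le D}\bra0H(V)\ket{v_S}.
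\end{equation}

\proofstep{Preparing the truncated vector.}
On an $n$-qubit selector, let
$\ket\sigma=\frac12\sum_{|S|\le D}\kappa^{|S|}\ket S$. Bernoulli's inequality
gives $\|\sigma\|^2\le\frac14(1+\kappa^2)^n=\frac14(1-\eps)^{-n}\le\frac12$.
Starting from $\ket0$, apply the following operators, whose costs come from
Lemma~\ref{lem:rules}(a)--(c).
\begin{enumerate}
\item Apply $\ket\sigma\bra0$ to the selector, at cost zero.
\item Controlled on $S$ with $|S|\le D$, apply $\ket{v_i}\bra0/\kappa$ to
every workspace $i\in S$, at cost $2mD$.
\item For each $i$, flip selector qubit $i$ if workspace $i$ is in a basis
state other than $\ket0$, at cost zero.
\end{enumerate}
Since $\ket{v_i}$ is orthogonal to $\ket0$, the last step erases the
selector. The resulting vector is
$\frac12\ket0\otimes\sum_{|S|\le D}\ket{v_S}$. Now apply $H(V)$, which has
cost at most $2tT$ by Lemma~\ref{lem:outer}. By~\eqref{eq:arity}, the
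amplitude on $\ket0$ is $H(z)/2$, and Lemma~\ref{lem:rules}(d) completes the
proof.
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

The bound~\eqref{eq:target} rests on two facts. An exact outer algorithm
evaluates its polynomial on any commuting involutions, and an approximate
inner query can be moved along a straight line of involutions until it is
exact on the initial state. Theorem~\ref{thm:degree} can be used in place
of~\cite[Theorem~4.1]{CKMPS} in every application given there.

\paragraph{The cost of a correction.}
Chiruvella et al.\ conjecture that the term $mD$ can be lowered to
$\QE(g)D$~\cite[Conjecture~12.1]{CKMPS}. We do not settle this. Our proof of
Theorem~\ref{thm:degree} reads a full block only to implement $N_i/\eta$,
so an implementation of that one operator with $O(\QE(g))$ queries would
suffice. The difficulty is that $N_i$ depends on the vectors $\ket{r_i}$ and
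$\ket{w_i}$ as well as on the answer $z_i$.

{\small
\begin{thebibliography}{10}

\bibitem{BCCKS}
D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari, and R.~D. Somma.
Exponential improvement in precision for simulating sparse Hamiltonians.
In \emph{Proceedings of STOC}, 2014.

\bibitem{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp.
Quantum amplitude amplification and estimation.
\emph{Contemporary Mathematics}, 305:53--74, 2002.

\bibitem{CW}
A.~M. Childs and N.~Wiebe.
Hamiltonian simulation using linear combinations of unitary operations.
\emph{Quantum Information and Computation}, 12:901--924, 2012.

\bibitem{CKMPS}
G.~Chiruvella, C.~Kayal, R.~Mittal, M.~Paraashar, and N.~Saurabh.
Exact quantum algorithms for composed Boolean functions.
arXiv:2611.16412, 2026.

\bibitem{CGMSY}
R.~Cleve, D.~Gottesman, M.~Mosca, R.~D. Somma, and D.~L. Yonge-Mallo.
Efficient discrete-time simulations of continuous-time quantum query
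algorithms. In \emph{Proceedings of STOC}, 2009.

\bibitem{GSLW}
A.~Gily\'en, Y.~Su, G.~H. Low, and N.~Wiebe.
Quantum singular value transformation and beyond: exponential improvements
for quantum matrix arithmetics. In \emph{Proceedings of STOC}, 2019.

\bibitem{Midrijanis}
G.~Midrijanis.
Exact quantum query complexity for total Boolean functions.
arXiv:quant-ph/0403168, 2004.

\bibitem{PP}
S.~Pednekar and S.~Podder.
A general composition theorem for approximate degree.
arXiv:2609.30139, 2026.

\bibitem{Ye}
Z.~Ye.
Separations between randomized and exact quantum query complexity for Boolean
functions. arXiv:2611.21189, 2026.

\bibitem{Zhandry}
M.~Zhandry.
How to record quantum queries, and applications to quantum
indifferentiability. In \emph{Proceedings of CRYPTO}, 2019.

\end{thebibliography}
}
\end{document}
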